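\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\oga}{\overline{\gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hurwitz-Hodge integrals for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

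\begin{abstract}
Johnson, Pandharipande, and Tseng expressed the linear Hodge integrals on
spaces of admissible $G$-covers, for abelian $G$, through products in wreath
group algebras. We give such an evaluation for every finite group $G$, for
representations of every dimension, and for arbitrary products of Hodge
classes. The exponential of the transposition class is deformed by an
explicit diagonal operator, and every Hodge integral is a finite difference
of the resulting Hurwitz numbers. For $1$-dimensional representations no
deformation is needed: the original formula holds for all finite groups, and
extends to monodromies which violate the boundedness and non-negativity
conditions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Moduli of covers}
Fix a finite group $G$ and a vector $\bc=(c_1,\ldots,c_\ell)$ of conjugacy
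classes. Admissible $G$-covers of connected genus $g$ curves, with monodromy
$c_j$ at the $j^{th}$ marking, form the moduli space $\Mbar_{g,\bc}(\B G)$ of
twisted stable maps $f:C\to\B G$. Our conventions are those of \cite{JPT}. In
particular, the marked gerbes are not trivialized, and $\bar\psi_j$ is the
pull-back of $\psi_j$ from $\Mbar_{g,\ell}$.

The center $\Z G$ of the group algebra has a basis of class sums $e_c$. Let
$z_c$ be the order of the centralizer of an element of $c$. The standard
pairing on $\Z G$ is
$$\eta(e_c,e_{c'})=\frac{\delta_{c',c^{-1}}}{z_c}.$$

\subsection{Hodge integrals}
A representation $R$ of $G$ determines a Hodge bundle $\bE^R$ with fiber
$H^1(C,f^*R)^\vee$ and Chern classes $\lambda_i^R$. A {\em Hodge integral} is
the integral of a monomial in the classes $\lambda^R_i$ and $\bar\psi_j$. It
is {\em linear} if only one factor $\lambda^R_i$ occurs.

The ELSV formula \cite{ELSV} evaluates the linear Hodge integrals for the
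trivial group. Johnson, Pandharipande, and Tseng \cite{JPT} evaluated them
for abelian $G$ by multiplication in a wreath group algebra. They observed
\cite[Section 4.2]{JPT} that their argument breaks down for nonabelian $G$,
even when $\dim R=1$. Our purpose is to evaluate all Hodge integrals, linear
or not, for all $G$.

Introduce variables $s_{R,k}$ of {\em weight} $k$, and let
$$\Omega=\exp\Big(\sum_{R\in\Irr(G)}\ \sum_{k\geq1}s_{R,k}\,
\ch_k\big((\bE^R)^\vee\big)\Big)=\sum_{i\geq 0}\Omega_i\,,$$
where $\Omega_i$ has weight $i$ and codimension $i$. Every monomial in the
Hodge classes is a linear combination of coefficients of $\Omega$. For
example, setting $s_{R,k}=(-1)^{k-1}(k-1)!\,y^k$ for one $R$, and the other
variables to $0$, gives
\begin{equation}\label{chern}
\Omega=\sum_{i\geq0}(-y)^i\lambda_i^R.
\end{equation}
For any numerator with constant term $1$, unstable integrals are defined by
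$$\int_{\Mbar_{0,(c)}(\B G)}\frac{1+\cdots}{1-x\bar\psi_1}
=\frac{\eta(e_c,1)}{x^2},\qquad
\int_{\Mbar_{0,(c,c')}(\B G)}\frac{1+\cdots}{(1-x\bar\psi_1)(1-x'\bar\psi_2)}
=\frac{\eta(e_c,e_{c'})}{x+x'}.$$

\subsection{Hurwitz numbers}\label{hur}
Let $G_d=G^d\rtimes\Sigma_d$ be the wreath product. Its conjugacy classes
correspond to weighted partitions
$$\omu=\{(\mu_1,c_1),\ldots,(\mu_\ell,c_\ell)\},\qquad |\mu|=\sum_j\mu_j=d,$$
where $c_j$ is the class of the product of the $G$-coordinates along a cycle
of length $\mu_j$. Let $C_{\omu}\in\Z G_d$ be the class sum. The class sum of
$\{(2,1),(1,1),\ldots,(1,1)\}$ is denoted by $T$, with $T=0$ for $d\leq1$.

We identify $\Z G_d$ with the space of polynomials of degree $d$ in variables
$p_{m,c}$ of degree $m$ by
$$C_{\omu}=\frac{p_{\omu}}{z(\omu)},\qquad p_{\omu}=\prod_jp_{\mu_j,c_j},
\qquad z(\omu)=|\Aut(\omu)|\prod_j\mu_jz_{c_j}.$$
Two products are now present. We write $\exp$ and $\log$ for the product of
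polynomials, and $\Exp$ for the exponential in the algebra $\Z G_d$. For
trivial $G$, the series $\Exp(uT)$ generates the disconnected single Hurwitz
numbers.

The representations of $G$ enter through a diagonal operator. Let
$$\beta_k^R(c)=\sum_\vartheta\frac{B_{k+1}(\vartheta)}{(k+1)!},\qquad
\Delta_c(x)=\exp\Big(\sum_{R,k}s_{R,k}\,\beta^R_k(c)\,x^k\Big).$$
Here $B_{k+1}$ is the Bernoulli polynomial, and $e^{2\pi\sqrt{-1}\vartheta}$,
with $0\leq\vartheta<1$, runs over the eigenvalues of $c$ on $R$ with
multiplicity. Define
$$\Delta(C_{\omu})=\prod_{j=1}^\ell\Delta_{c_j}(1/\mu_j)\cdot C_{\omu}.$$

Give $u$ weight $-1$. A series is {\em tame} if all its monomials have weight
at least $-1$, and $[\,\cdot\,]_+$ denotes the sum of the monomials of weight
at least $-1$. Let $X\in\Z G_d[[u,s]]$ be tame with constant term $1$. There
is a unique tame series $L$ without constant term which satisfies
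\begin{equation}\label{normal}
[\Delta\Exp(L)]_+=X.
\end{equation}
Indeed, \eqref{normal} may be rewritten as
\begin{equation}\label{recur}
L=X-1-[\Delta\Exp(L)-1-L]_+\,,
\end{equation}
and the terms of order $N$ in $(u,s)$ on the right involve only the terms of
$L$ of order less than $N$.

Let $\mathsf T_d$ be the solution for $X=1+uT$, and let
$$\mathsf H_d=\Delta\Exp(\mathsf T_d).$$
At $s=0$, we have $\mathsf T_d=uT$. Each coefficient of $\mathsf H_d$ is
obtained from $1$ and $T$ by finitely many linear combinations, products in
$\Z G_d$, and applications of $\Delta$. The {\em deformed Hurwitz number}
$\mathsf h_{g,i}(\omu)\in\com[s]$ is the weight $i$ part of
$$|\Aut(\omu)|\cdot\Big(\text{coefficient of }u^{2g-2+\ell+|\mu|}p_{\omu}
\text{ in }\log\sum_{d\geq0}\mathsf H_d\Big).$$

\subsection{Formula for arbitrary representations}
Our main result evaluates every Hodge integral with $\ell\geq1$. The case
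$\ell=0$ then follows from the dilaton equation.

\begin{thm}\label{main}
Let $G$ be any finite group and $\bc$ any vector of $\ell\geq1$ conjugacy
classes, with $2g-2+\ell>0$. For every $i\geq0$,
\begin{equation}\label{elsv}
\mathsf h_{g,i}(\omu)=\prod_{j=1}^\ell\frac{\mu_j^{\mu_j}}{\mu_j!}
\left(\int_{\Mbar_{g,\bc}(\B G)}
\frac{\Omega_i}{\prod_{j=1}^\ell(1-\mu_j\bar\psi_j)}
+\mathsf E_{g,i,\bc}(\mu_1,\ldots,\mu_\ell)\right),
\end{equation}
where $\mathsf E_{g,i,\bc}$ is a Laurent polynomial of total degree less than
$3g-3+\ell-i$ in which all exponents are at least $-g$. Consequently, if
$i+\sum_jm_j=3g-3+\ell$ and $n_j=m_j+g+1$, then
\begin{equation}\label{eval}
\int_{\Mbar_{g,\bc}(\B G)}\Omega_i\prod_{j=1}^\ell\bar\psi_j^{m_j}
=\sum_{\mu_1=1}^{n_1}\cdots\sum_{\mu_\ell=1}^{n_\ell}\mathsf h_{g,i}(\omu)
\prod_{j=1}^\ell
\frac{(-1)^{n_j-\mu_j}\,\mu_j^{\,g+1-\mu_j}}{(n_j-\mu_j)!}\,.
\end{equation}
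\end{thm}

For trivial $G$ and $i=0$, the recovery of descendent integrals from the
leading terms of the ELSV formula is due to \cite{OP1}, and the use of finite
differences to \cite{KL}. Individual Hodge integrals for any $G$ can already
be computed by the algorithm of Zhou \cite{Zh} or the graph sums of
\cite{LZ}. Both use \cite{JK,Ts} to reduce to descendent integrals on the
moduli of curves. We use \cite{JK,Ts} in the proof, but the right side of
\eqref{eval} involves only the algebras $\Z G_d$ and the operator $\Delta$.

Theorem \ref{main} rests on an identity with no error term. Let
$\Lambda=1-\lambda_1+\cdots+(-1)^g\lambda_g$ be pulled back from the moduli
of curves. Define $\mathsf V_d\in\Z G_d[[u,s]]$ by
$$\sum_{d\geq0}\mathsf V_d=\exp\left(\sum_{g\geq0}\sum_{\omu\neq\emptyset}
\frac{u^{2g-2+\ell+|\mu|}\,p_{\omu}}{|\Aut(\omu)|}
\prod_{j=1}^\ell\frac{\mu_j^{\mu_j}}{\mu_j!}
\int_{\Mbar_{g,\bc}(\B G)}
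\frac{\Omega\,\Lambda}{\prod_{j=1}^\ell(1-\mu_j\bar\psi_j)}\right).$$

\begin{thm}\label{exact}
For every $G$ and $d$, we have $\mathsf V_d=\Delta\Exp(L_d)$, where $L_d$ is
tame and has no constant term.
\end{thm}

By \eqref{normal}, the whole series $\mathsf V_d$ is determined by
$[\mathsf V_d]_+$. For trivial $G$ and $s=0$, Theorem \ref{exact} says
$\mathsf V_d=\Exp(uT)$, which is the ELSV formula.

The definitions have a geometric motivation, which the proofs do not use. The
operator $\Delta$ is Tseng's Riemann-Roch operator \cite{Ts} for the
representations $R^{\oplus d}$ of $G_d$, and \eqref{normal} is the
normalization of a $J$-function on Givental's cone. The principle that higher
genus invariants are genus $0$ invariants of symmetric products is Costello's
\cite{Co}. The closest result to Theorem \ref{exact} is the wall-crossing of
Nesterov \cite{Ne} for nonsingular projective varieties, in which the analogue
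of $\mathsf V_d$ serves as an $I$-function.

\subsection{Formula for characters}\label{charintro}
When $\dim R=1$, the linear integrals are given by an undeformed count. Such
an $R$ is the pull-back of the standard character $U$ of $\bZ_a$ under a
surjection
$$\phi:G\to\bZ_a$$
with kernel $K$. Let $C^{\pm}_{\omu}$ be the sum of the elements
$(g_1,\ldots,g_d;\sigma)\in G_d$ of type $\omu$ for which
$\phi(g_1)=\cdots=\phi(g_d)=\pm1$. Let $T_K$ be the element $T$ of $\Z K_d$.
With $r=2g-2+\ell(\nu)+\ell(\mu)$, set
$$H^\bullet_{g,\phi}(\onu,\omu)=\frac1{|K_d|}
\big(C^+_{\onu}\,T_K^{\,r}\,C^-_{\omu}\big)_{[\mathrm{Id}]}\,,$$
where the subscript extracts the coefficient of the identity. The connected
number $H_{g,\phi}(\onu,\omu)$ counts only the factorizations which act
transitively on $\{1,\ldots,d\}$.

Fix $\omu$ with $\phi(c_j)=-\mu_j$ for all $j$. Let $\bb=(b_1,\ldots,b_n)$ be
conjugacy classes with
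$$\phi(b_i)=\gamma_i\in\{1,\ldots,a-1\},\qquad
\sum_{i=1}^n\gamma_i=d \mod a.$$
Complete $\oga=\{(\gamma_i,b_i)\}$ to a weighted partition $\oga_+$ of $d$ by
adding parts $(a,1)$, and let
$$H_g\big[\{(\gamma_i,e_{b_i})\}\,\big|\,\omu\big]
=|\Aut(\oga)|\cdot H_{g,\phi}(\oga_+,\omu).$$
The symbol is $0$ if $\sum\gamma_i>d$, and is extended linearly in the class
sums. For a subset $B\subset\{1,\ldots,n\}$, let
$$\gamma_B=a-\sum_{i\in B}(a-\gamma_i),\qquad e_B=\prod_{i\in B}e_{b_i}\in\Z G.$$

\begin{thm}\label{char}
Let $G$ be any finite group, and let
$r=2g-2+n+\ell+\frac da-\sum_i\frac{\gamma_i}a$. Then
\begin{multline*}
\sum_{\mathcal P}\ \prod_{B\in\mathcal P}\Big(\frac{\gamma_B}a\Big)^{|B|-1}
\cdot H_g\big[\{(\gamma_B,e_B)\}_{B\in\mathcal P}\,\big|\,\omu\big]=\\
\frac{r!}{|\Aut(\omu)|}\,
a^{1-g-\sum_i\frac{\gamma_i}a+\sum_j\langle\frac{\mu_j}a\rangle}
\prod_{j=1}^\ell\frac{\mu_j^{\lfloor\mu_j/a\rfloor}}{\lfloor\mu_j/a\rfloor!}
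\int_{\Mbar_{g,(\bc,\bb)}(\B G)}
\frac{\sum_{i\geq0}(-a)^i\lambda_i^R}{\prod_{j=1}^\ell(1-\mu_j\bar\psi_j)}\,.
\end{multline*}
The sum is over the set partitions $\mathcal P$ of $\{1,\ldots,n\}$ whose
blocks all satisfy $\gamma_B>0$, and $\langle\,\cdot\,\rangle$ is the
fractional part.
\end{thm}

The boundedness condition of \cite{JPT} requires $\gamma_i+\gamma_j\leq a$
for $i\neq j$. It holds exactly when the partition into singletons is the
only term. Theorems 1 and 2 of \cite{JPT} are thus special cases with
$G=\bZ_a$, and Theorem 3 of \cite{JPT} is the case of abelian $G$ and $n=0$.
For $G=\bZ_a$, boundedness was removed by Borot, Do, Karev, Lewa\'nski, and
Moskovsky \cite{BDKLM}, who used topological recursion to write a double
Hurwitz number as a combination of Hodge integrals. The cyclic case of
Theorem \ref{char} is the inverse of their relation. We prove it directly by
localization.

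\subsection{Future directions}
The series $\mathsf T_d$ is given by the recursion \eqref{recur}, and we do
not have a closed formula for its eigenvalues. Similarly, Theorem \ref{main}
computes each coefficient of $[\mathsf V_d]_+$, but we sum that series only
in the case of Section \ref{quad}. Closed formulas for either would be
interesting, already for $\dim R=2$.

\section{Stable relative maps}

\subsection{Descendent series}
We enlarge $\mathsf V_d$ by descendent insertions. Let $t_{k,c}$ be variables
of weight $k$, and set
$$\bt(x)=\sum_{k\geq0}\sum_ct_{k,c}\,x^ke_c,\qquad
p_m=\sum_cp_{m,c}\,e_c,$$
$$\alpha_m=\frac{(um)^m}{m!},\qquad
\bp(x)=\sum_{m\geq1}\frac{\alpha_m\,p_m}{1-mx}.$$
An insertion $e_c$ prescribes the monodromy $c$. Define
$$\F(\bt)=\sum_{2g-2+n>0}\frac{u^{2g-2+n}}{n!}
\int_{\Mbar_{g,n}(\B G)}\Omega\,\Lambda\,\bt(\bar\psi_1)\cdots\bt(\bar\psi_n),$$
\begin{equation}\label{defF}
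F(\bt,p)=\F(\bt+\bp)+\mathsf A(\bt,p)+\mathsf B(p),
\end{equation}
where the last two terms collect the unstable integrals:
\begin{align*}
\mathsf A(\bt,p)&=\sum_m\frac{\alpha_m}m\,\eta\big(p_m,\bt(-1/m)\big),\\
\mathsf B(p)&=\frac1u\sum_m\frac{\alpha_m}{m^2}\,\eta(p_m,1)
+\frac12\sum_{m,m'}\frac{\alpha_m\alpha_{m'}}{m+m'}\,\eta(p_m,p_{m'}).
\end{align*}
By construction,
\begin{equation}\label{VF}
\sum_d\mathsf V_d=\exp\big(F(0,p)-F(0,0)\big).
\end{equation}
A superscript $0$ will denote the specialization $s=0$.

We work with coefficients in $\com((u))[[s,t]]$. A series
$Z=\sum_dZ_d$ in the variables $p$ has {\em tame logarithm} if, for every
$d\geq0$, we have $Z_d=\Exp(L_d)$ with $L_d$ tame and $L_d|_{s=t=0}$ a
constant multiple of $u$. The series $L_d$ is then unique. The condition can
be checked on the coefficient of each primitive idempotent of $\Z G_d$. It is
preserved by division by the scalar series $Z_0$.

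The goal of this section is the following result.

\begin{lemma}\label{base}
The series $\exp F^0$ has tame logarithm.
\end{lemma}

\subsection{Rubber}\label{rubsec}
In Sections \ref{rubsec} and \ref{locsec}, the group $G$ is trivial. The
primitive idempotents of $\Z\Sigma_d$ are the normalized Schur functions
$$\sigma_Y=\frac{\dim Y}{d!}\sum_{|\mu|=d}\chi^Y_\mu\frac{p_\mu}{z(\mu)},$$
indexed by Young diagrams of size $d$. An operator is {\em diagonal} if it is
diagonal in this basis. Domains of relative maps may be disconnected, but
connected components of degree $0$ are excluded.

Let $\Mbar^{\sim}_{g,n}(\nu,\mu)$ be the space of maps to an unparameterized
$\proj^1$ with profiles $\nu$ over $0$ and $\mu$ over $\infty$. Let $\Psi$ be
the cotangent class of the target at $0$. Define operators on $\Z\Sigma_d$,
for $d\geq1$, by
$$\mathsf S_j(p_\nu)=z(\nu)\sum_{g,n,\mu}
\frac{u^{2g-2+n+\ell(\nu)+\ell(\mu)}}{n!}\,p_\mu
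\int_{[\Mbar^\sim_{g,n}(\nu,\mu)]^{vir}}\Psi^j\prod_{i=1}^n\bt(\psi_i),$$
$$\mathsf S=1-\mathsf S_0+\mathsf S_1-\mathsf S_2+\cdots.$$
The exponent of $u$ exceeds the virtual dimension by $1$. Hence $\mathsf S_j$
is divisible by $u$ and homogeneous of weight $-j-1$.

\begin{lemma}\label{rubber}
The operator $\mathsf S_0$ is diagonal, and $\mathsf S=e^{-\mathsf S_0}$. At
$\bt=0$, the operator $\mathsf S_0$ is multiplication by $uT$.
\end{lemma}

\begin{proof}
We use two theorems of Okounkov and Pandharipande
\cite[Theorems 1 and 3]{OP2} on the disconnected theory of $\proj^1$ relative
to $0$ and $\infty$. Let $\omega$ be the point class. First, the operator
defined as above by any product of insertions $\tau_k(\omega)$ is diagonal,
and $\tau_1(\omega)$ gives $T$. Second, the Virasoro constraints express an
invariant with insertions $\tau_k(1)$ as a linear combination of stationary
invariants, with coefficients independent of $\nu$ and $\mu$. So all
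descendent insertions yield diagonal operators. Excluding components of degree
$0$ divides the generating series by a scalar series and does not affect this
conclusion.

We also use three standard rules of the rubber calculus, see
\cite[Section 2]{OP2} and \cite[Section 1.5]{MP}. Write
$\partial_k=\partial/\partial t_k$.
\begin{enumerate}
\item[(i)] A marking rigidifies the target. Up to powers of $u$ fixed by
dimension, $\partial_k\mathsf S_0$ is the operator of the parameterized
$\proj^1$ with insertion $\tau_k(\omega)\exp(\sum_lt_l\tau_l(1))$. It is
therefore diagonal.
\item[(ii)] In the presence of a marking, $\Psi$ is the class of the divisor
where a node of the target separates the marking from $0$. By the splitting
formula, $\partial_k\mathsf S_j=(\partial_k\mathsf S_0)\,\mathsf S_{j-1}$ for
$j\geq1$. Hence $\partial_k\mathsf S=-(\partial_k\mathsf S_0)\,\mathsf S$.
\item[(iii)] By the dilaton equation,
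$\partial_1\mathsf S_j=u^2\partial_u\mathsf S_j$ at $\bt=0$.
\end{enumerate}
At $\bt=0$, rules (i) and (iii) give $\mathsf S_0=uT$, and rules (ii) and
(iii) give $\mathsf S=e^{-uT}$. By (i), $\mathsf S_0$ is diagonal for all
$\bt$. The equations (ii) then have the unique solution $e^{-\mathsf S_0}$.
\end{proof}

\subsection{Localization}\label{locsec}
Let $\com^*$ act on $\proj^1$ with tangent weight $z$ at $0$. Consider the
equivariant integrals over the spaces of maps relative to $\infty$,
$$\mathsf C_d=\sum_{g,n}\sum_{|\mu|=d}\frac{u^{2g-2+n+\ell(\mu)+d}}{n!}\,p_\mu
\int_{[\Mbar^\bullet_{g,n}(\proj^1,\mu)]^{vir}}\prod_{i=1}^n\bt(\psi_i).$$
The exponent of $u$ is the virtual dimension, so a monomial of weight $w$ in
$(u,t)$ occurs with the factor $z^w$. Since the moduli spaces are proper, only
weights $w\geq0$ occur. We now set $z=1$.

Apply the relative virtual localization formula \cite{GV}. A fixed map
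consists of contracted curves over $0$, Galois covers of $\proj^1$, and
possibly a rubber map over $\infty$. The first two contribute the integrals of
the ELSV formula, with an insertion $\bt(\psi)$ for each marking over $0$. A
marking lying directly on a Galois cover of degree $m$ has $\psi=-1/m$, which
accounts for $\mathsf A$. The rubber contributes $1/(-1-\Psi)$ and the gluing
factor $z(\nu)$. Therefore
\begin{equation}\label{loc}
\mathsf C_d=\mathsf S(Z_d),\qquad
\sum_dZ_d=\exp\big(F^0(\bt,p)-\F^0(\bt)\big).
\end{equation}

By \eqref{loc}, $\mathsf C_d$ is the unit of $\Z\Sigma_d$ modulo $u$. Its
logarithm in $\Z\Sigma_d$ thus exists, and has only weights $w\geq0$. By Lemma
\ref{rubber}, $Z_d=e^{\mathsf S_0}\mathsf C_d$, where $\mathsf S_0$ is diagonal
of weight $-1$. So $\sum_dZ_d$ has tame logarithm.

Finally, $\F^0(\bt)$ is tame. Since $\Lambda$ has codimension at most $g$, a
monomial $u^{2g-2+n}t_{k_1}\cdots t_{k_n}$ can occur only if
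$\sum k_i\geq2g-3+n$. Lemma \ref{base} is proven for the trivial group.

\subsection{Proof of Lemma \ref{base}}
For $\rho\in\Irr(G)$, let $f_\rho\in\Z G$ be the primitive idempotent, and let
$\theta_\rho=\dim\rho/|G|$. Write
$$\bt=\sum_\rho\theta_\rho^{-1}\,\bt^\rho f_\rho,\qquad
p_m=\sum_\rho\theta_\rho^{-1}\,p_m^\rho f_\rho,\qquad
p^\rho_m=\sum_c\frac{\chi^\rho(c)}{z_c}\,p_{m,c}.$$
At $s=0$, the integrands are pulled back from $\Mbar_{g,n}$. By \cite{JK}, the
degree of $\Mbar_{g,n}(\B G)$ over $\Mbar_{g,n}$, with insertions
$f_{\rho_1},\ldots,f_{\rho_n}$, is
$\sum_\rho\theta_\rho^{2-2g}\prod_i\delta_{\rho,\rho_i}$. Hence $F^0$ is the
sum over $\rho$ of the series for the trivial group, evaluated at
$$u\mapsto u/\theta_\rho,\qquad\bt\mapsto\bt^\rho,\qquad
p_m\mapsto\theta_\rho^m\,p_m^\rho.$$
By the character theory of wreath products \cite[Chapter I, Appendix B]{Mac},
the primitive idempotents of $\Z G_d$ are the polynomials
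$$\prod_\rho\theta_\rho^{|Y_\rho|}\,\sigma_{Y_\rho}(p^\rho),\qquad
\sum_\rho|Y_\rho|=d.$$
The coefficient of such an idempotent in $\exp F^0$ is the product over $\rho$
of the coefficients of $\sigma_{Y_\rho}$ for the trivial group. Each factor is
the exponential of a tame series. \qed

\section{Riemann-Roch}

\subsection{Contractions}
Give $\partial/\partial t_{k,c}$ weight $-k$. A {\em contraction} is a
differential operator $\mathsf P$ in the variables $t$, with coefficients
depending only on $u$ and $s$, such that:
\begin{enumerate}
\item[(i)] $\mathsf P$ vanishes at $s=0$, and each monomial in $s$ occurs in
finitely many terms,
\item[(ii)] every term with $n$ derivatives has weight at least $n-1$.
\end{enumerate}

\begin{lemma}\label{contract}
If $Z$ has tame logarithm and $\mathsf P$ is a contraction, then
$e^{\mathsf P}Z$ has tame logarithm.
\end{lemma}

\begin{proof}
Working with one idempotent at a time, we may take $Z=e^L$ for a tame scalar
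series $L$. The series $\log(e^{\mathsf P}e^L)$ is a sum over connected
bipartite graphs. The vertices are terms of $L$ and of $\mathsf P$, and each
edge records the action of one derivative. Condition (i) makes the sum well
defined. A graph with $v$ vertices from $L$, $v'$ vertices from $\mathsf P$,
and $e$ edges has weight at least $-v+(e-v')$. Since the graph is connected,
$e-v-v'\geq-1$.
\end{proof}

\subsection{Unstable terms}
Let $\Delta(x)$ act on $\Z G$ by $e_c\mapsto\Delta_c(x)e_c$. The symmetry of
the Bernoulli polynomials gives
$\beta_k^R(c^{-1})=(-1)^{k+1}\beta_k^R(c)$ for $k\geq1$. Hence
\begin{equation}\label{unit}
\Delta_c(x)\,\Delta_{c^{-1}}(-x)=1,\qquad
\eta\big(\Delta(x)v,\Delta(-x)v'\big)=\eta(v,v').
\end{equation}
Define coefficients $E^c_{kl}$, an operator $\mathsf Q$, and a shift
$\mathbf w$ by
$$\sum_{k,l\geq0}E^c_{kl}\,x^ky^l
=z_c\,\frac{1-\Delta_c(x)\Delta_{c^{-1}}(y)}{x+y},$$
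$$\mathsf Q=\frac12\sum_{c,k,l}E^c_{kl}\,
\frac{\partial^2}{\partial t_{k,c}\,\partial t_{l,c^{-1}}},\qquad
\mathbf w(x)=\frac xu\big(1-\Delta(x)\big)e_1.$$
For a series $Z(\bt)$, let
$$(\mathsf RZ)(\bt)=(e^{\mathsf Q}Z)\big(\Delta(x)\bt(x)+\mathbf w(x)\big).$$
The operator $\mathsf R$ is the quantization of $\Delta(x)$, written out as in
\cite[Proposition 7.3]{Gi}. Tseng's orbifold quantum Riemann-Roch theorem
\cite[Theorem 4.2.1]{Ts}, specialized to $\B G$ in \cite{Zh}, says that
$\mathsf R$ inserts the class $\Omega$ in the descendent potential. The class
$\Lambda$ is a specialization of $\Omega$, and the operators for different
values of $s$ compose by adding $s$. Thus
\begin{equation}\label{qrr}
\exp\F=\mathsf R\exp\F^0.
\end{equation}
When the unstable terms are included, the operator $\Delta$ of Section
\ref{hur} appears.

\begin{lemma}\label{unst}
We have $\exp F=\Delta\,\mathsf R\exp F^0$.
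\end{lemma}

\begin{proof}
The operator $\Delta$ is the substitution of $\tilde p_m=\Delta(1/m)p_m$ for
$p_m$. Let $\tilde\bp$ be the corresponding series, and let
$A(\bt)=\mathsf A(\bt,\tilde p)$. Since $A$ is linear in $\bt$,
\begin{equation}\label{gauss}
e^{\mathsf Q}(e^AZ)(\bt)
=e^{A(\bt)+\frac12A(\mathbf v)}\,(e^{\mathsf Q}Z)(\bt+\mathbf v),\qquad
\mathbf v=\sum_{c,k,l}E^c_{kl}\,
\frac{\partial A}{\partial t_{l,c^{-1}}}\,x^ke_c.
\end{equation}
To find $\mathbf v$, we evaluate the series defining $E^c_{kl}$ at $y=-1/m$.
By \eqref{unit},
$$\mathbf v(x)=\sum_m\alpha_m\,\frac{\Delta(x)p_m-\tilde p_m}{1-mx}
=\Delta(x)\bp(x)-\tilde\bp(x).$$
The coefficients of $\mathbf v$ with respect to $s$ and $p$ are polynomials in
$x$, so $A(\mathbf v)$ is defined. Three more applications of \eqref{unit}
give
\begin{align*}
A(\Delta(x)\bt)&=\mathsf A(\bt,p),\\
A(\mathbf w)&=\frac1u\sum_m\frac{\alpha_m}{m^2}
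\big(\eta(p_m,1)-\eta(\tilde p_m,1)\big),\\
A(\mathbf v)&=\sum_{m,m'}\frac{\alpha_m\alpha_{m'}}{m+m'}
\big(\eta(p_m,p_{m'})-\eta(\tilde p_m,\tilde p_{m'})\big).
\end{align*}
In particular,
$A(\mathbf w)+\frac12A(\mathbf v)=\mathsf B(p)-\mathsf B(\tilde p)$. Now take
$Z(\bt)=\exp\F^0(\bt+\tilde\bp)$ in \eqref{gauss}. We obtain
$$\mathsf R\exp F^0(\bt,\tilde p)=e^{\mathsf A(\bt,p)+\mathsf B(p)}\,
\big(e^{\mathsf Q}\exp\F^0\big)\big(\Delta(x)(\bt+\bp)+\mathbf w\big).$$
By \eqref{qrr}, the last factor is $\exp\F(\bt+\bp)$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}
The coefficient $E^c_{kl}$ has weight $k+l+1$, so $\mathsf Q$ has weight $1$
and is a contraction. The coefficient of $x^k$ in $\Delta(x)\bt+\mathbf w$ has
weight $k$, so the substitution in $\mathsf R$ preserves weights. By Lemmas
\ref{base}, \ref{contract}, and \ref{unst},
\begin{equation}\label{tameF}
\Delta^{-1}\exp F\ \text{ has tame logarithm.}
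\end{equation}
After setting $\bt=0$ and dividing by the part of degree $0$, we find from
\eqref{VF} that $\Delta^{-1}\mathsf V_d=\Exp(L_d)$ with $L_d$ tame. The left
side is a power series in $u$ and $s$ with constant term $1$. Hence $L_d$ is a
power series without constant term. \qed

\subsection{Proof of Theorem \ref{main}}
The series $\mathsf V_d$ and $\mathsf H_d$ both have the form $\Delta\Exp(L)$
with $L$ tame, but their tame parts differ. We will pass from the first to the
second by a contraction which does not change the terms of top degree in
$\mu$.

For $\nu\geq1$ and a conjugacy class $b$, let $\partial_{\nu,b}$ be the
derivative with respect to $\bt$ in the direction
$z_b\prod_{k=1}^{\nu-1}(1+kx)\,e_{b^{-1}}$. Its terms have weight at least
$1-\nu$, and
\begin{equation}\label{phi}
\partial_{\nu,b}\,\mathsf A=\sum_m\alpha_m\,\varphi_\nu(m)\,p_{m,b},\qquad
\varphi_\nu(m)=\frac1m\prod_{k=1}^{\nu-1}\Big(1-\frac km\Big).
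\end{equation}
The function $\varphi_\nu$ is a linear combination of $m^{-1},\ldots,m^{-\nu}$.
It vanishes for $1\leq m<\nu$ and does not vanish at $m=\nu$.

Consider an operator of the form
$$\mathsf P=\sum\frac{u^{2h-2+n}}{n!}\,\mathsf P_{h,i}(\nu,\bb)\,
\partial_{\nu_1,b_1}\cdots\partial_{\nu_n,b_n}.$$
The sum is over $h\geq0$ and $n\geq1$ with $2h-2+n>0$, over vectors $\nu$ and
$\bb$ of length $n$, and over $i$ in the range
\begin{equation}\label{range}
2h-3+n+|\nu|\ \leq\ i\ \leq\ 3h-3+n.
\end{equation}
The coefficient $\mathsf P_{h,i}(\nu,\bb)\in\com[s]$ is homogeneous of weight
$i$ and symmetric in the pairs $(\nu_j,b_j)$. It will be chosen below.

The first inequality in \eqref{range} forces $i\geq1$ and leaves finitely many
terms for each $i$. It also shows that each term has weight at least
$$i-(2h-2+n)+(n-|\nu|)\geq n-1.$$
So $\mathsf P$ is a contraction. Let $\mathsf W$ be the part of
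$\log(e^{\mathsf P}\exp F)|_{\bt=0}$ of positive degree in $p$. Since $\Delta$
commutes with $\mathsf P$, \eqref{tameF} and Lemma \ref{contract} imply
\begin{equation}\label{tameW}
\Delta^{-1}\exp\mathsf W\ \text{ has tame logarithm.}
\end{equation}

\vspace{6pt}\noindent{\em Step 1: the graph sum.}
Expand $\mathsf W$ over connected graphs, using the three terms of
\eqref{defF}. Call the vertices from $\F(\bt+\bp)$ white and the vertices from
$\mathsf P$ black. A black vertex is assigned the genus $h$. The term
$\mathsf B$ contributes only isolated vertices. Since $\bt=0$, a vertex from
$\mathsf A$ meets exactly one edge, and we view it as a leg of the adjacent
black vertex. The insertions of $\bp$ are the legs of the white vertices. Each
remaining graph is then a stable graph, of some genus $g$ and with
$\ell\geq1$ legs, whose edges join vertices of opposite colors. Since
$\sum_v(2g_v-2+n_v)=2g-2+\ell$, we obtain
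\begin{equation}\label{W}
\mathsf W=\mathsf B(p)+\sum_{2g-2+\ell>0}\ \sum_{i,\mu,\bc}
\frac{u^{2g-2+\ell+|\mu|}}{\ell!}\,W_{g,i}(\mu,\bc)
\prod_{j=1}^\ell\frac{\mu_j^{\mu_j}}{\mu_j!}\,p_{\mu_j,c_j},
\end{equation}
where $W_{g,i}(\mu,\bc)\in\com[s]$ is the weight $i$ part of a finite graph
sum.

Let $D_v=3g_v-3+n_v$. A white vertex contributes an integral over a space of
dimension $D_v$, with $1/(1-\mu_j\bar\psi_j)$ at each leg and a polynomial in
$\bar\psi$ at each edge. The result is a polynomial in $s$ and $\mu$, and in
each monomial the weight in $s$ plus the degree in $\mu$ is at most $D_v$. A
black vertex contributes weight at most $D_v$ by \eqref{range}, and a factor
$\varphi_\nu(\mu_j)$ at each leg by \eqref{phi}. Here $\nu\leq g_v\leq g$,
again by \eqref{range}. Moreover,
$$\sum_vD_v=3g-3+\ell-\#\{\text{edges}\}.$$
We draw three conclusions.
\begin{enumerate}
\item[(a)] $W_{g,i}=0$ for $i>3g-3+\ell$.
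\item[(b)] $W_{g,i}$ is a Laurent polynomial in $\mu$ with all exponents at
least $-g$.
\item[(c)] A graph with a black vertex has either an edge or a leg on a black
vertex. Its contribution to $W_{g,i}$ thus has degree less than $3g-3+\ell-i$.
\end{enumerate}
The only graph without a black vertex contributes
$\int\Omega_i\Lambda/\prod_j(1-\mu_j\bar\psi_j)$. Replacing $\Lambda$ by $1$
changes this polynomial only in degrees less than $3g-3+\ell-i$. So, for every
choice of $\mathsf P$, the function $W_{g,i}$ has the form of the bracket in
\eqref{elsv}.

\vspace{6pt}\noindent{\em Step 2: the choice of $\mathsf P$.}
We choose the coefficients, by induction on $2g-2+\ell$, so that
\begin{equation}\label{kill}
W_{g,i}(\mu,\bc)=0\quad\text{whenever}\quad|\mu|\leq i+3-2g-\ell.
\end{equation}
By (a), only $i\leq3g-3+\ell$ need be considered. The graphs consisting of a
single black vertex contribute
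$$\sum_{|\nu|\leq i+3-2g-\ell}\mathsf P_{g,i}(\nu,\bc)
\prod_{j=1}^\ell\varphi_{\nu_j}(\mu_j)$$
to $W_{g,i}(\mu,\bc)$. In all other graphs, the black vertices satisfy
$2h-2+n<2g-2+\ell$, so their coefficients have already been chosen. The matrix
$\prod_j\varphi_{\nu_j}(\mu_j)$ is square, triangular for the componentwise
order, and has nonzero diagonal. Hence \eqref{kill} has a unique solution. The
required symmetry follows from uniqueness.

\vspace{6pt}\noindent{\em Step 3: comparison with $\mathsf H_d$.}
By \eqref{kill}, every stable term of \eqref{W} has weight at most $-2$. After
inspecting $\mathsf B$, we find
$$\mathsf W=\frac{p_{1,1}}{|G|}+u\,\frac{p_{2,1}}{2|G|}
+(\text{terms of weight at most }-2),$$
$$[\exp\mathsf W]_+=e^{p_{1,1}/|G|}\Big(1+u\,\frac{p_{2,1}}{2|G|}\Big).$$
The degree $d$ part of the last series is the element $1+uT$ of $\Z G_d[u]$.
By \eqref{W}, the degree $d$ part of $\exp\mathsf W$ is a power series in $u$
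and $s$. By \eqref{tameW} and the uniqueness in \eqref{normal}, it equals
$\mathsf H_d$. Therefore
$$\mathsf h_{g,i}(\omu)=W_{g,i}(\mu,\bc)\prod_j\frac{\mu_j^{\mu_j}}{\mu_j!},$$
and \eqref{elsv} follows from Step 1.

It remains to deduce \eqref{eval}. The finite difference
$$P\mapsto\sum_{m=1}^n\frac{(-1)^{n-m}}{(m-1)!\,(n-m)!}\,P(m)$$
annihilates polynomials of degree less than $n-1$ and takes $m^{n-1}$ to $1$.
The product $W_{g,i}\prod_j\mu_j^g$ is a polynomial of total degree at most
$\sum_j(n_j-1)$. Applying the difference with $n=n_j$ in each variable
extracts the coefficient of $\prod_j\mu_j^{m_j+g}$, which is the left side of
\eqref{eval}. \qed

\section{Examples}

\subsection{Chern characters}
The term of $\mathsf H_d$ linear in $s_{R,k}$ has a closed form. Let
$$\mathsf D(C_{\omu})=\sum_j\frac{\beta^R_k(c_j)}{\mu_j^k}\,C_{\omu}.$$
The term equals $\mathsf D(\Exp(uT))+X\Exp(uT)$, where $X$ is a polynomial in
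$u$ of degree at most $k+1$. By \eqref{normal}, it is divisible by $u^{k+2}$.
It is therefore
\begin{equation}\label{first}
\Exp(uT)\cdot\big\{\Exp(-uT)\,\mathsf D(\Exp(uT))\big\}_{\geq k+2}\,,
\end{equation}
where the braces retain the powers $u^r$ with $r\geq k+2$.

\subsection{$\Sigma_3$ example}
Take $g=\ell=k=1$, and write $\beta=\beta^R_1$. Since $\mathsf H_1$ is the
unit of $\Z G$, only $\mu_1=2$ contributes to \eqref{eval}. By \eqref{first},
the integral of $-\lambda_1^R$ over $\Mbar_{1,(c)}(\B G)$ is the coefficient
of $p_{2,c}$ in
$$\tfrac16\big(\mathsf D(T^3)-3T\,\mathsf D(T^2)+3T^2\,\mathsf D(T)
-T^3\,\mathsf D(1)\big)\in\Z G_2.$$
Here $T=\sum_h(h,h^{-1};(12))$. For a triple $h_1,h_2,h_3$, let
$x=h_1h_2^{-1}$ and $y=h_3h_2^{-1}$. The product of the first two
transpositions has type $\{(1,x),(1,x^{-1})\}$, and the product of all three
has type $\{(2,[x,y])\}$. We obtain
$$\int_{\Mbar_{1,(c)}(\B G)}\lambda_1^R=\frac1{|G|}\sum_{[x,y]\in c}
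\Big(\frac{\beta(x)}2+\frac{\beta(1)-\beta(c)}{24}\Big),$$
in agreement with a direct Grothendieck-Riemann-Roch calculation.

Let $R$ be the $2$-dimensional irreducible representation of $\Sigma_3$, and
let $c$ be the class of $3$-cycles. The values of $\beta$ on elements of order
$1,2,3$ are $\frac16,\frac1{24},-\frac1{18}$. There are $18$ pairs $(x,y)$,
and $x$ has order $2$ in $12$ of them. Hence
$$\int_{\Mbar_{1,(c)}(\B\Sigma_3)}\lambda_1^R
=\frac16\Big(\frac14-\frac16+\frac16\Big)=\frac1{24}.$$

\subsection{Quadratic example}\label{quad}
Let $G=\bZ_a$, and specialize $\Omega$ as in \eqref{chern} with $R=U$. Then
$\mathsf V_d$ generates the integrals of $\lambda_i^U\lambda_j$ against
descendents. A stable integral contributes to $[\mathsf V_d]_+$ only if
$i\geq2g-3+\ell+|\mu|$.

On components with nontrivial monodromy, $\bE^U$ has rank at most $g-2+\ell$
by Riemann-Roch, so there is no such contribution. On the component with
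trivial monodromy, the rank is $g$, and only $g=\ell=|\mu|=i=1$ contributes.
Thus $[\mathsf V_d]_+=1+uT-dyu^2/24$. The series $e^{-dyu^2/24}\mathsf H_d$ has
the same tame part. By Theorem \ref{exact} and the uniqueness in
\eqref{normal},
$$\mathsf V_d=e^{-dyu^2/24}\,\mathsf H_d.$$
In particular $\mathsf V_1=e^{-yu^2/24}$, which for $y\neq0$ is not a finite
sum of exponentials $e^{cu}$. So $uT$ alone cannot serve as the exponent in
Theorem \ref{exact}.

\section{Characters}

\subsection{Cyclic groups}\label{cyc}
We first prove Theorem \ref{char} for $G=\bZ_a$ and $R=U$. Let
$I_g(\gamma,\mu)$ be the right side of the theorem without the factor
$r!/|\Aut(\omu)|$. With variables $x_1,\ldots,x_{a-1}$, form the series
$$\mathsf I=\sum_{g,\,n\geq0,\,\ell\geq1}\ \sum_{\gamma,\mu}
\frac{u^r}{n!\,\ell!}\,I_g(\gamma,\mu)\prod_ix_{\gamma_i}\prod_jp_{\mu_j}.$$
The integer $r=2g-2+\ell+\frac da+\sum_i(1-\frac{\gamma_i}a)$ is non-negative.
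It vanishes only if $g=0$, $\ell=1$, and $d=a-\sum_i(a-\gamma_i)$. Hence
$$\mathsf I|_{u=0}=\sum_{k=1}^aq_k\frac{p_k}k,\qquad q_a=1,$$
where $q_k$ is homogeneous of degree $a-k$ for the grading
$\deg x_\gamma=a-\gamma$.

Let $\proj^1[a]$ be the root stack of order $a$ at $0$. The space
$\Mbar_{g,\gamma}(\proj^1[a],\mu)$ of maps relative to $\infty$ has virtual
dimension $r$. By \cite[Sections 2.1--2.3]{JPT}, the fixed locus with
unexpanded target contributes $z^{-r}I_g(\gamma,\mu)/|\Aut(\mu)|$ to the
equivariant integral of $1$. That calculation uses neither boundedness nor
non-negativity. The markings all lie over $0$, so the rubber operator is
$e^{-uT}$ by Lemma \ref{rubber}. The disconnected equivariant integrals of $1$
are therefore generated by $e^{-uT}\exp\mathsf I$. They vanish in positive
virtual dimension, so this series is independent of $u$:
$$\exp\mathsf I=e^{uT}\exp\Big(\sum_kq_k\frac{p_k}k\Big).$$
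Taking connected parts gives an expansion in ordinary double Hurwitz numbers,
\begin{equation}\label{IH}
\mathsf I=\sum_{g,\nu,\mu}\frac{u^r}{r!}\,H_g(\nu,\mu)\,q_\nu\,p_\mu,
\qquad r=2g-2+\ell(\nu)+\ell(\mu).
\end{equation}
By the homogeneity of $q_k$, the genera on the two sides match.

To find $q_k$, let $Q(y)=\sum_kq_ky^k$. Define a coordinate $w=y+O(1)$ at
infinity by $w^a=Q(y)$, and write
$$\log y=\log w-\xi(w),\qquad\xi(w)=\sum_{j\geq1}\xi_jw^{-j}.$$
By Lagrange inversion, with square brackets denoting coefficients,
\begin{equation}\label{lag}
[y^d]\,Q^m=\frac{am}d\,[w^{d-am}]\,e^{d\xi}.
\end{equation}
Fix $1\leq j\leq a-1$, and let $d=am-j$ with $m\geq1$. We compare the genus
$0$ coefficients of $u^{m-1}p_d$ in \eqref{IH}. For $\nu$ of length $m$, we
have $H_0(\nu,(d))=(m-1)!\,d^{m-2}/|\Aut(\nu)|$, see
\cite[Section 3.3]{JPT}. So the right side gives
$$\frac{d^{m-2}}{m!}\,[y^d]\,Q^m
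=\frac{d^{m-1}}{(m-1)!}\cdot\frac a{d^2}\,[w^{-j}]\,e^{d\xi}.$$
On the left side, only the term with $n=1$ is unstable, and we get
$$\frac{d^{m-1}}{(m-1)!}\Big(\frac{x_{a-j}}d+\text{a polynomial in }d\Big).$$
The two expressions agree for infinitely many $d$. Comparing the coefficients
of $1/d$ yields $\xi_j=x_{a-j}/a$. Now \eqref{lag} with $m=1$ gives
$$q_k=\frac ak\,[w^{k-a}]\exp\Big(\frac ka\sum_{\gamma=1}^{a-1}
x_\gamma w^{\gamma-a}\Big).$$
For nonempty $B$, the derivative
$\prod_{i\in B}\frac{\partial}{\partial x_{\gamma_i}}\,q_k$ at $x=0$ equals
$(k/a)^{|B|-1}$ if $k=\gamma_B$, and is $0$ otherwise. Applying
$\prod_{i=1}^n\frac{\partial}{\partial x_{\gamma_i}}$ to \eqref{IH} by the
chain rule proves Theorem \ref{char} for $\bZ_a$.

\subsection{Monodromy subgroups}
A cover $f:C\to\proj^1$ determines the $\bZ_a$-bundle of $a^{th}$ roots of $f$
on the complement of $f^{-1}\{0,\infty\}$. Both sides of the cyclic formula can
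therefore be restricted to bundles with monodromy in a given subgroup.

\begin{lemma}\label{refine}
Let $\delta$ divide $a$ and all the $\gamma_i$ and $\mu_j$. Theorem \ref{char}
for $\bZ_a$ remains true when the covers and the moduli space are restricted
to bundles with monodromy in $\delta\bZ_a$.
\end{lemma}

\begin{proof}
We show that each restricted side is $\delta^{r-1}$ times the corresponding
side for the data $(a/\delta,\gamma/\delta,\mu/\delta)$. The number $r$ and the
ratios $\gamma_B/a$ are unchanged by the division.

The bundle of a cover $f$ has monodromy in $\delta\bZ_a$ exactly when
$f=h^\delta$ for a rational function $h$. The profiles of $h$ over $0$ and
$\infty$ are those of $f$ divided by $\delta$. The other branch points of $h$
are simple, with one above each of the $r$ simple branch points of $f$. There
are $\delta^r$ choices of these points, and $\delta$ choices of $h$ for each
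$f$. The factor is $\delta^{r-1}$.

The restricted moduli space is the image of
$\Mbar_{g,\ell+n}(\B\bZ_{a/\delta})$ under a map of degree $\delta$ which
identifies the Hodge bundles. By homogeneity, the restricted integral is
$\delta^{3g-4+n+\ell}$ times the integral for the divided data. The same holds
for the unstable integrals. The ratio of the prefactors is
$\delta^{1-g+(d-\sum\gamma_i)/a}$. The product is again $\delta^{r-1}$.
\end{proof}

\subsection{Degree}
The obstacle noted in \cite{JPT} is that the degree of
$$\Mbar_{g,N}(\B G)\to\Mbar_{g,N}(\B\bZ_a)$$
varies from one component of the target to another. We compute the degree by
a version of the Frobenius formula. The answer has the shape of the
decomposition of gerbes studied in \cite{TT}.

For $\rho\in\Irr(G)$, let $\omega_\rho:\Z G\to\com$ be the central character.
Let $X_\rho$ be the cyclic group of characters $\chi$ of $\bZ_a$, viewed as
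characters of $G$, which satisfy $\rho\otimes\chi\cong\rho$. Let
$\delta_\rho=|X_\rho|$. The annihilator of $X_\rho$ is $\delta_\rho\bZ_a$.
Since the character of $\rho$ is invariant under $X_\rho$,
\begin{equation}\label{supp}
\omega_\rho(e_c)=0\quad\text{unless}\quad\phi(c)\in\delta_\rho\bZ_a.
\end{equation}

\begin{lemma}\label{degree}
Consider a $\bZ_a$-bundle on a genus $g$ curve with $N$ punctures, with local
monodromies $\phi(c_1),\ldots,\phi(c_N)$ and monodromy group $M\subset\bZ_a$.
The automorphism-weighted number of lifts to a $G$-bundle with monodromies
$c_1,\ldots,c_N$ is
$$\sum_{\rho\,:\,M\subset\delta_\rho\bZ_a}a\,\theta_\rho^2
\Big(\frac{\delta_\rho}{a\,\theta_\rho}\Big)^{2g}
\prod_{j=1}^N\omega_\rho(e_{c_j}).$$
\end{lemma}

\begin{proof}
For $v,v'\in\bZ_a$, let $\mathsf K(v,v')\in\Z G$ be the sum of the commutators
$[x,y]$ over $\phi(x)=v$ and $\phi(y)=v'$. Let $v_i,v_i'$ be the monodromies
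of the bundle along the standard generators of the fundamental group. The
weighted number of lifts is
$$\frac1{|K|}\Big(\prod_{i=1}^g\mathsf K(v_i,v_i')\prod_je_{c_j}
\Big)_{[\mathrm{Id}]}
=a\sum_\rho\theta_\rho^2\prod_{i=1}^g\omega_\rho(\mathsf K(v_i,v_i'))
\prod_j\omega_\rho(e_{c_j}).$$
We claim that, for characters $\chi,\chi'$ of $\bZ_a$,
\begin{equation}\label{comm}
\omega_\rho\Big(\sum_{x,y\in G}\chi(x)\chi'(y)\,[x,y]\Big)=
\begin{cases}\theta_\rho^{-2}&\text{if }\chi,\chi'\in X_\rho,\\
0&\text{otherwise.}\end{cases}
\end{equation}
By Fourier inversion, $\omega_\rho(\mathsf K(v,v'))$ then equals
$(\delta_\rho/a\theta_\rho)^2$ if $v,v'\in\delta_\rho\bZ_a$, and is $0$
otherwise. Together with \eqref{supp}, this proves the lemma.

To prove \eqref{comm}, observe that for any endomorphism $A$, the sum
$\sum_x\chi(x)\rho(x)A\rho(x)^{-1}$ intertwines $\rho$ and $\rho\otimes\chi$.
It vanishes unless $\chi\in X_\rho$. The sum over $y$ treats $\chi'$ in the
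same way.

For $\chi\in X_\rho$, choose $J_\chi$ with
$J_\chi\rho(x)J_\chi^{-1}=\chi(x)\rho(x)$. Since $X_\rho$ is cyclic, the
$J_\chi$ can be taken to be powers of one operator, so they commute. By Schur's
lemma,
$$\sum_x\chi(x)\rho(x)A\rho(x)^{-1}=\theta_\rho^{-1}\tr(AJ_\chi^{-1})\,J_\chi.$$
The trace on $\rho$ of the element in \eqref{comm} is thus
$$\theta_\rho^{-1}\sum_y\chi'(y)\,\tr\big(\rho(y)J_\chi^{-1}\big)\,
\tr\big(J_\chi\rho(y)^{-1}\big).$$
Conjugation by $J_{\chi'}$ in the first trace absorbs the factor $\chi'(y)$.
The remaining sum over $y$ is $|G|$ by the orthogonality of matrix
coefficients. Dividing by $\dim\rho$ gives \eqref{comm}.
\end{proof}

For the sign character of $\Sigma_3$, with $g=1$ and one marking of order $3$,
the three representations contribute $1$, $1$, and $-2$. The last occurs only
when $M$ is trivial. The degree is therefore $2$ over one component and $0$
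over the other, which explains the example of \cite[Section 4.2]{JPT}.

\subsection{Proof of Theorem \ref{char}}
Multiply both sides by $|\Aut(\omu)|$, so that the poles are labelled.

For an admissible $G$-cover $D$, the $K$-invariant sections of $\omega_D$ are
the sections of $\omega_{D/K}$. Hence $\bE^R$ is the pull-back of $\bE^U$. The
right side is thus the right side for $\bZ_a$, with each component of the
moduli space weighted by Lemma \ref{degree} for the classes $(\bc,\bb)$. The
unstable conventions are compatible with this weighting.

On the left side, consider a cover $f$ together with a lift to $G$ of its
bundle of $a^{th}$ roots. Fix a base point of $\proj^1$ and an $a^{th}$ root of
it. There are $|K_d|$ ways to order the sheets over the base point and
trivialize the $G$-bundle there compatibly with the chosen root. A loop in the
base then has monodromy $(g_1,\ldots,g_d;\sigma)\in G_d$, where every
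$\phi(g_k)$ is the winding number of the loop about $0$. By the Riemann
existence theorem, $H_{g,\phi}$ counts covers $f$ weighted by the number of
lifts with the prescribed monodromies.

We apply Lemma \ref{degree} to the term indexed by $\mathcal P$. The zeros of
order $a$ have trivial monodromy and contribute factors of $1$. Since
$\omega_\rho$ is an algebra homomorphism,
$$\prod_{B\in\mathcal P}\omega_\rho(e_B)=\prod_{i=1}^n\omega_\rho(e_{b_i})$$
is independent of $\mathcal P$.

Each side of the theorem is therefore a sum over $\rho$ of the same constant
$$a\,\theta_\rho^2\Big(\frac{\delta_\rho}{a\,\theta_\rho}\Big)^{2g}
\prod_{i=1}^n\omega_\rho(e_{b_i})\prod_{j=1}^\ell\omega_\rho(e_{c_j})$$
times the corresponding side for $\bZ_a$ restricted to monodromy in
$\delta_\rho\bZ_a$. By \eqref{supp}, the constant vanishes unless
$\delta_\rho$ divides all the $\gamma_i$ and $\mu_j$. The remaining terms agree
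by Lemma \ref{refine}. \qed

\end{document}
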